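\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title[On the Goncharov freeness conjecture]{On the Goncharov freeness conjecture\\ over fields without radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Goncharov's freeness conjecture, in all weights, for pseudo algebraically closed fields containing the roots of unity of $\ell$-power order, and for henselian fields with such a residue field. The key step is to show that over these fields every multiple polylogarithm can be expressed, modulo products, via functions $\Li_{n-d\,;\,1,\dots,1}$ whose arguments are $\ell^r$-th powers.
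\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The multiple polylogarithm of weight $n=n_1+\dots+n_d$ and depth $d$ is the analytic continuation of the series
\[
\Li_{n_1,\dots,n_d}(a_1,\dots,a_d)=\sum_{0<m_1<\dots<m_d}\frac{a_1^{m_1}\cdots a_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}}\,.
\]
Taken modulo products, with arguments in an infinite field $F$, these functions span a graded Lie coalgebra $\Lc(F)$ over $\Q$, with $\Lc_1(F)=F^\times_\Q$. We use the version of $\Lc(F)$ constructed in \cite{CMRR}. Discarding the terms of the cobracket $\delta$ that involve weight one gives a cobracket $\db$ on $\Lc_{\geq2}(F)$. Let $\Pc_n(F)$ be its kernel in weight $n$. Goncharov's depth conjecture \cite[Conjecture 7.6]{Gon01} predicts that $\Pc_n(F)$ is spanned by classical polylogarithms, and more generally that $\db$ detects depth. It is accompanied by the following structural statement.

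\begin{conjecture}[Freeness conjecture, \cite{Gon95,CMRR}]\label{ConjFree}
The Lie coalgebra $(\Lc_{\geq2}(F),\db)$ is cofree, cogenerated by $\bigoplus_{n\geq2}\Pc_n(F)$.
\end{conjecture}

The depth conjecture is known in weight four \cite{GR} and in weight six, depth three \cite{MR,Cha}. For number fields, Kupers, Rudenko and Sierra \cite{KRS1,KRS2} identified their version of $\Lc(F)$ with the motivic Lie coalgebra, which is cofree. The closest earlier work is that of Charlton, Gangl, Radchenko and Rudenko \cite{CGRR}. For quadratically closed $F$ they proved the surjectivity part of the depth conjecture, and deduced Conjecture~\ref{ConjFree} under the assumption that the depth conjecture holds in depth one. Their identities, like those of \cite{CRR}, involve roots of the arguments. We prove Conjecture~\ref{ConjFree} unconditionally for a class of fields in which such roots need not exist.

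Recall that a field $k$ is \emph{pseudo algebraically closed} (PAC) if every geometrically integral variety over $k$ has a $k$-point.

\begin{theorem}\label{ThmMain}
Let $F$ be henselian with respect to a valuation, possibly trivial, with residue field $k$. Suppose that for some prime $\ell\neq\operatorname{char}k$ the field $k$ contains all roots of unity of $\ell$-power order, and that either $k$ is PAC or $k^\times$ is $\ell$-divisible. Then Conjecture~\ref{ConjFree} holds for $F$.
\end{theorem}

The theorem applies to all strictly henselian fields, such as $\C(\!(t_1)\!)\cdots(\!(t_r)\!)$, and to pseudo-finite fields containing $\overline{\Q}$. A degenerate case is that of a quadratically closed field of characteristic different from two, where it removes the assumption made in \cite{CGRR}. For an arbitrary field containing the $\ell$-power roots of unity, it implies that each obstruction to freeness disappears in an extension with no new algebraic elements (Corollary~\ref{CorRegular}).

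Since we cannot extract roots of the arguments, we rewrite polylogarithms so that the arguments become powers. The functions $\Li_{n_0\,;\,n_1,\dots,n_d}$ are recalled in \eqref{EqLi} below.

\begin{theorem}\label{ThmPowers}
Let $F$ and $\ell$ be as in Theorem~\ref{ThmMain}, and let $N$ be a power of $\ell$. For $n\geq2$ the space $\Lc_n(F)$ is spanned by the elements
\[
\Li_{n-d\,;\,1,\dots,1}(a_1^N,\dots,a_d^N)\quad\text{for}\quad 0<d<n,\ \ a_1,\dots,a_d\in F^\times .
\]
\end{theorem}

The simplest example is the identity $\Li_2(t)=-\Li_2(1-t)$ over $\C(\!(t)\!)$, where $t$ has no roots and $1-t$ has all of them.

These results fall short of the depth conjecture. We prove nothing about whether $\Pc_n(F)$ is spanned by classical polylogarithms. The identities behind Theorem~\ref{ThmPowers} raise depth, so although every $\Li_p(x)\wedge\Li_q(y)$ with $p,q\geq2$ is shown to lie in the image of $\db$, the preimage we find need not have depth two. Our method also does not settle Conjecture~\ref{ConjFree} for $\C(x,y)$, or for fields with few roots of unity.

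In \S\ref{SecCor} we establish two identities for correlators. In \S\ref{SecPowers} we prove Theorem~\ref{ThmPowers}. In \S\ref{SecFree} we deduce Theorem~\ref{ThmMain} and give two corollaries.

\section{Two identities for correlators}\label{SecCor}

In this section $F$ is any infinite field. We use the following facts from \cite[\S2]{CMRR}.

The space $\Lc_n(F)$ is spanned by cyclically invariant \emph{correlators} $\Cor(x_0,\dots,x_n)$ with $x_i\in F$. In weight one, $\Cor(x,y)=\log(x-y)$ for $x\neq y$, and $\Cor(x,x)=0$. For $n\geq2$ correlators are invariant under affine transformations of $F$, and $\Cor(x,y,\dots,y)=0$. With indices read modulo $n+1$,
\begin{equation}\label{EqCobracket}
\delta\Cor(x_0,\dots,x_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}\Cor(x_j,\dots,x_{j+i})\wedge\Cor(x_j,x_{j+i+1},\dots,x_{j+n}).
\end{equation}
Thus a term is obtained by cutting the cyclic word from an entry to a gap between two entries.

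We have $\Lc(F)\subseteq\Lc(F(t))$, and for $z\in F\cup\{\infty\}$ there is a specialization morphism of Lie coalgebras $\Sp_z\colon\Lc(F(t))\to\Lc(F)$. In weight at least two, one applies an affine transformation making the entries regular at $z$, with values not all equal, and evaluates. In weight one, one takes the leading coefficient with respect to the uniformizer $t-z$ or $1/t$. Any other uniformizer also gives a morphism, which is the same in weights at least two. In particular, for $x_i,z\in F$,
\[
\Sp_z\Cor(t,x_1,\dots,x_n)=\Cor(z,x_1,\dots,x_n),\qquad \Sp_\infty\Cor(t,x_1,\dots,x_n)=0 .
\]
Finally, the defining relations of $\Lc$ give
\begin{equation}\label{EqRigid}
\xi=\Sp_\infty\xi\quad\text{whenever}\quad \xi\in\Lc_n(F(t)),\ \ n\geq2,\ \ \delta\xi=0 .
\end{equation}

The first identity is a formal version of the familiar expansion of a polylogarithm in hyperlogarithms of one variable (see, e.g., \cite{Bro}).

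\begin{proposition}\label{PropExpand}
Let $n\geq2$, let $Z\subset F$ be finite, and let $x_0,\dots,x_n\in F(t)$. Suppose that each nonzero difference $x_i-x_j$ is a constant times a product of integer powers of the $t-z$, $z\in Z$. Then
\[
\Cor(x_0,\dots,x_n)-\Sp_\infty\Cor(x_0,\dots,x_n)
\]
is a linear combination of the correlators $\Cor(t,z_1,\dots,z_n)$ with $z_i\in Z$.
\end{proposition}

\begin{proof}
The correlators of subsequences of $(x_0,\dots,x_n)$ span a finite-dimensional graded Lie subcoalgebra of $\Lc(F(t))$. Let $\mathfrak n$ be the dual Lie algebra, $U$ its enveloping algebra, and $\omega\in\Lc(F(t))\otimes\mathfrak n$ the canonical element. With the convention $(a\otimes X)\wedge(b\otimes Y)=(a\wedge b)\otimes XY$ for $X,Y\in U$, we have $\delta\omega=\omega\wedge\omega$. The same equation holds for every specialization of $\omega$, in particular for $\kappa=\Sp_\infty\omega$. By assumption, the weight one part of $\omega-\kappa$ equals $\sum_{z\in Z}\log(t-z)\otimes X_z$ for some $X_z\in\mathfrak n$.

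We first show that
\begin{equation}\label{EqCommute}
[X_z,\Sp_z\omega]=0\qquad(z\in Z).
\end{equation}
Adjoin a new variable $c$ to $F$ and specialize with the uniformizer $(t-z)/c$. This gives $\Sp_z\omega+\log(c)\otimes X_z$. Comparing the equations satisfied by this element and by $\Sp_z\omega$, we get $\log(c)\wedge[X_z,\Sp_z\omega]=0$. Since $\log(c)\notin\Lc(F)$, this proves \eqref{EqCommute}.

For a word $w=z_1\dots z_m$ in the alphabet $Z$ put $X_w=X_{z_1}\cdots X_{z_m}$, and let
\[
u(t)=\sum_{w\neq\varnothing}\Cor(t,w)\otimes X_w .
\]
We claim that $\omega=\kappa+u(t)$. This holds in weight one. Let $m\geq2$, and assume it in weights less than $m$. Separating the cuts in \eqref{EqCobracket} that start at $t$ from the others, we find
\[
\delta u(t)=u(t)\wedge u(t)+\sum_{w',z,w''}\ \sum_{b\neq\varnothing}\bigl(\Cor(z,b)\wedge\Cor(t,w'zw'')\bigr)\otimes X_{w'}[X_z,X_b]X_{w''},
\]
where $z$ is a letter and $w',w'',b$ are words. By \eqref{EqCommute} and the induction hypothesis, $[X_z,u(z)]=[\kappa,X_z]$ for the components of $u(z)$ and $\kappa$ of weight less than $m$. By the Leibniz rule, the last sum therefore agrees in weight $m$ with $\kappa\wedge u(t)+u(t)\wedge\kappa$. So in weight $m$
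\[
\delta(\kappa+u(t))=(\kappa+u(t))\wedge(\kappa+u(t))=\omega\wedge\omega=\delta\omega .
\]
Both $\omega$ and $\kappa+u(t)$ specialize to $\kappa$ at infinity, so the claim follows from \eqref{EqRigid}. To finish, view $\Cor(x_0,\dots,x_n)$ as a functional on the degree $n$ part of $\mathfrak n$, extend it to the degree $n$ part of $U$, and apply it to $\omega-\kappa=u(t)$.
\end{proof}

As a consequence we get a weak form of the decomposition relation of \cite{KRS1}.

\begin{corollary}\label{CorDecomp}
Let $n\geq2$, and let $x,y\in F^{n+1}$ be tuples, neither of which has all its entries equal. Then $\Cor(x)-\Cor(y)$ is a linear combination of correlators $\Cor(0,z_1,\dots,z_n)$ in which each $z_m$ is one of the ratios $(x_i-x_j)/(y_i-y_j)$ with $y_i\neq y_j$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{PropExpand} to $\Cor(x_0-ty_0,\dots,x_n-ty_n)$, whose specialization at infinity is $\Cor(y)$, and specialize at $t=0$.
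\end{proof}

The second identity is Goncharov's distribution relation \cite{Gon19}. We include the short proof in our setting.

\begin{lemma}
Suppose that $F$ contains a primitive $M$-th root of unity. For $n\geq2$ and $x_0,\dots,x_n\in F$,
\begin{equation}\label{EqDistr}
\Cor(x_0^M,\dots,x_n^M)=\sum_{\zeta_1,\dots,\zeta_n\in\mu_M}\Cor(x_0,\zeta_1x_1,\dots,\zeta_nx_n).
\end{equation}
\end{lemma}

\begin{proof}
Denote the right hand side by $D(x_0,\dots,x_n)$, for all $n\geq1$. It equals $\frac1M\sum\Cor(\zeta_0x_0,\dots,\zeta_nx_n)$, summed over $\mu_M^{n+1}$. Hence $D$ is cyclically invariant, depends only on the $x_i^M$, and satisfies \eqref{EqCobracket} in place of $\Cor$. In weight one, $D(x,y)=\Cor(x^M,y^M)$ unless $x^M=y^M$.

We argue by induction on $n$, for all fields at once. If $x_j^M=x_{j+1}^M$, then the two terms of $\delta D$ in which the pair $(x_j,x_{j+1})$ is cut off cancel each other, and for $n=2$ the third term vanishes as well. The same is true for the left hand side. All other terms agree by induction, so both sides of \eqref{EqDistr} have the same cobracket. Now take $x_0=t$. Both sides specialize to zero at infinity, so they are equal by \eqref{EqRigid}. It remains to specialize $t$.
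\end{proof}

\section{Proof of Theorem~\ref{ThmPowers}}\label{SecPowers}

We write $0^j$ for a string of $j$ zeros. For $j\geq0$, $a_i\in F^\times$ and $b_i=a_1\cdots a_i$, multiple polylogarithms are given in terms of correlators by
\begin{equation}\label{EqLi}
\begin{split}
(-1)^r\Li_{j\,;\,n_1,\dots,n_r}(a_1,\dots,a_r)={}&\Cor(0^j,1,0^{n_1-1},b_1,\dots,b_{r-1},0^{n_r-1},b_r)\\
&-\Cor(0^{j+1},1,0^{n_1-1},b_1,\dots,b_{r-1},0^{n_r-1}).
\end{split}
\end{equation}
The case $j=0$ corresponds to the series in \S\ref{SecIntro}. By telescoping,
\[
\Cor(0,1,b_1,\dots,b_{n-1})=\sum_{d=1}^{n-1}(-1)^d\Li_{n-d\,;\,1,\dots,1}(a_1,\dots,a_d).
\]
So Theorem~\ref{ThmPowers} follows from the next statement.

\begin{proposition}\label{PropSpan}
Let $F$ and $\ell$ be as in Theorem~\ref{ThmMain}, let $N$ be a power of $\ell$, and let $n\geq2$. Then $\Lc_n(F)$ is spanned by the correlators $\Cor(0,a_1^N,\dots,a_n^N)$ with $a_i\in F^\times$.
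\end{proposition}

Let $S$ be the span of these correlators. In this section $\equiv$ denotes congruence modulo $S$. We write $v$ for the valuation, $\Oc$ for its ring, and $\bar a\in k$ for the residue of $a\in\Oc$. By Hensel's lemma, $F$ contains all roots of unity of $\ell$-power order, and a unit is an $\ell^e$-th power if and only if its residue is one. Note that $k$ is infinite. Two tuples $x,y$ \emph{have the same pattern} if $x_i=x_j$ exactly when $y_i=y_j$. We rely on two observations.

\begin{enumerate}
\item[(A)] If $x,y\in F^{n+1}$ have the same pattern and all ratios $(x_i-x_j)/(y_i-y_j)$ with $y_i\neq y_j$ are $N$-th powers, then $\Cor(x)\equiv\Cor(y)$.
\item[(B)] For any power $M$ of $\ell$, distinct $c_1,\dots,c_r\in k$, and arbitrary $b_1,\dots,b_r\in k^\times$, there is $s\in k$ with $s-c_i\in b_i\,k^{\times M}$ for all $i$.
\end{enumerate}

Observation (A) follows from Corollary~\ref{CorDecomp}. Observation (B) is clear if $k^\times$ is $\ell$-divisible. For PAC fields it is standard (cf.\ \cite{Dur}): the curve $b_iy_i^M=s-c_i$, $y_i\neq0$ $(1\leq i\leq r)$ is geometrically integral by Kummer theory, so it has a $k$-point.

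By (A), a correlator modulo $S$ depends only on the power classes of the differences of its entries. The key lemma shows that the classes of the residues are irrelevant too. The reason is that a substitution of large degree forces the dependence on these classes to be polynomial, while a polynomial function from a torsion group to a $\Q$-vector space is constant.

\begin{lemma}\label{LemMove}
Let $x(t)$ be an $(n+1)$-tuple in which some entries equal $t$, and the others form a nonempty set $E\subset F$. Then $\Cor(x(t))$ modulo $S$ is independent of the choice of $t$ in
\[
\Omega=\{t\in\Oc:\ v(t-e)\leq0\text{ for all }e\in E\}.
\]
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_r$ be the distinct residues of elements of $E\cap\Oc$, and put $G=k^\times/k^{\times N}$. For $t,t'\in\Omega$ and $e\notin\Oc$, the ratio $(t-e)/(t'-e)$ is a unit with residue $1$. By (A) and (B) there is therefore a unique function $\gamma\colon G^r\to\Lc_n(F)/S$ such that
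\[
\Cor(x(t))\equiv\gamma(\bar t-c_1,\dots,\bar t-c_r)\qquad(t\in\Omega).
\]
We must show that $\gamma$ is constant.

Fix a power $M>n$ of $\ell$. Applying (B) twice, choose $a,a'\in\Oc$ with distinct residues such that all $\bar a-c_i$ and $\bar a'-c_i$ lie in $k^{\times M}$. For each $e\in E$ we then have $(a-e)/(a'-e)=u_e^M$ for a unit $u_e$. Consider the rational function
\[
f(s)=\frac{a's^M-a}{s^M-1},\qquad\text{for which}\qquad f(s)-e=(a'-e)\,\frac{s^M-u_e^M}{s^M-1}\,.
\]
Let $Z\subset\Oc$ be the union of $\mu_M$ and the sets $u_e\mu_M$. Its set of residues $\overline Z$ is a disjoint union of $M$-element sets $\overline Z_0,\dots,\overline Z_r$. Here $\overline Z_0=\mu_M$, and for $i\geq1$ the set $\overline Z_i$ consists of the $M$-th roots of $(\bar a-c_i)/(\bar a'-c_i)$.

Take $s\in\Oc$ with $\bar s\notin\overline Z$, and for $z\in\overline Z$ let $g_z\in G$ be the class of $\bar s-z$. By (B), every family $(g_z)\in G^{\overline Z}$ arises in this way. We have $f(s)\in\Omega$, and
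\begin{equation}\label{EqGamma}
\Cor(x(f(s)))\equiv\gamma(h_1,\dots,h_r),\qquad h_i=(\bar a'-c_i)\prod_{z\in\overline Z_i}g_z\prod_{z\in\overline Z_0}g_z^{-1}.
\end{equation}
On the other hand, by Proposition~\ref{PropExpand}, $\Cor(x(f(s)))$ is a constant plus a fixed linear combination of correlators $\Cor(s,z_1,\dots,z_n)$ with $z_m\in Z$. By (A), each of these depends modulo $S$ on at most $n$ of the variables $g_z$.

Fix $1\leq i\leq r$ and $h\in G$. Apply to both descriptions the finite difference with step $h$ in each of the $M$ variables $g_z$, $z\in\overline Z_i$. Since $M>n$, the second description gives zero. So \eqref{EqGamma} gives $(T-1)^M\gamma=0$, where $T$ multiplies the $i$-th argument of $\gamma$ by $h$. Also $(T^N-1)\gamma=0$. The greatest common divisor of these two polynomials in $\Q[T]$ is $T-1$, hence $T\gamma=\gamma$. As $i$ and $h$ were arbitrary, $\gamma$ is constant.
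\end{proof}

Call $z\in(F^\times)^n$ \emph{separated} if $v(z_i-z_j)=\min(v(z_i),v(z_j))$ whenever $z_i\neq z_j$. For the trivial valuation every tuple is separated.

\begin{lemma}\label{LemSep}
If $z$ is separated, then $\Cor(0,z)\in S$.
\end{lemma}

\begin{proof}
We first check that, for separated $z$, the class of $\Cor(0,z)$ depends only on the pattern of $z$ and the valuations $v(z_i)$. Suppose that two such tuples differ by replacing all occurrences of one value $\rho$ by $\rho'$. After dividing all entries by $\rho$, Lemma~\ref{LemMove} applies with $t=1$ and $t=\rho'/\rho$. Since $k$ is infinite, any two separated tuples with the same pattern and valuations are connected by such replacements, through a third tuple in general position.

We now use descending induction on the number $r\leq n$ of distinct entries of $z$. By the above, we may assume that no ratio of two distinct entries is a unit with residue in $\mu_N$. Then all tuples $(\zeta_1z_1,\dots,\zeta_nz_n)$ with $\zeta_i\in\mu_N$ are separated. Exactly $N^r$ of them have the pattern of $z$, and the others have more than $r$ distinct entries. By \eqref{EqDistr} and induction,
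\[
N^r\Cor(0,z)\equiv\Cor(0,z_1^N,\dots,z_n^N)\equiv0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropSpan}]
Apply Corollary~\ref{CorDecomp} with $y$ arbitrary and the entries of $x$ pairwise distinct. All ratios are then nonzero. So $\Lc_n(F)$ is spanned by correlators whose first entry differs from all the others.

Let $\Cor(x)$ be such a correlator. Choose $y\in\Oc^{n+1}$ with the same pattern as $x$, such that distinct entries of $y$ have distinct residues, and such that every tuple formed from the ratios $(x_i-x_j)/(y_i-y_j)$ is separated. These requirements only ask the residues of the distinct entries of $y$ to avoid finitely many hyperplanes, so they can be met. By Corollary~\ref{CorDecomp} and Lemma~\ref{LemSep},
\[
\Cor(x)\equiv\Cor(y)=\Cor(0,y_1-y_0,\dots,y_n-y_0).
\]
The tuple $(y_1-y_0,\dots,y_n-y_0)$ is separated as well, so $\Cor(x)\in S$.
\end{proof}

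\section{The Goncharov freeness conjecture}\label{SecFree}

For a positively graded Lie coalgebra $\mathcal C$, let $H^2(\mathcal C)$ be the cohomology of $\mathcal C\to\bigwedge^2\mathcal C\to\bigwedge^3\mathcal C$. We use two standard facts: $\mathcal C$ is cofree if and only if $H^2(\mathcal C)=0$, and a graded quotient of a cofree Lie coalgebra is cofree. The second is the dual of the Shirshov--Witt theorem. Neither requires finite dimensionality; see \cite{LM} for the equivalent statements about prounipotent groups.

For a subgroup $A\subseteq F^\times$, consider words $w=(a_1,n_1)\dots(a_r,n_r)$ with \emph{labels} $a_i\in A$ and $n_i\in\mathbb N$. Put $|w|=n_1+\dots+n_r$, and write $\Li_{j\,;\,w}$ for the polylogarithm in \eqref{EqLi}. The words span a Hopf algebra, with the deconcatenation coproduct and the quasi-shuffle product $*$ in which $(a,m)$ and $(a',m')$ merge to $(aa',m+m')$. By Hoffman's theorem \cite{Hof} it is isomorphic to a shuffle Hopf algebra. So its Lie coalgebra of indecomposables $\mathcal W_A$, graded by $|w|$, is cofree.

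Formal polylogarithms satisfy the shuffle and quasi-shuffle relations \cite{CMRR}. We need them in the form used by Rudenko \cite{Rud}: for nonempty words $w,w'$ and all $j\geq0$,
\begin{equation}\label{EqQSh}
\Li_{j\,;\,w*w'}=0\quad\text{in }\Lc(F).
\end{equation}
For $j=0$ this is the quasi-shuffle relation itself. For $j>0$, the shuffle relations show that $\sum_js^j\Li_{j\,;\,w}=\Li_{0\,;\,\varphi(w)}$, where $\varphi$ replaces each letter $(a,m)$ by $\sum_{i\geq0}\binom{-m}{i}s^i\,(a,m+i)$. The map $\varphi$ respects the merging of letters, and hence respects $*$.

Let $C_d^A\subseteq\Lc_{\geq2}(F)$ be spanned by the correlators
\[
\Cor(0^j,x_0,\dots,x_e),\qquad j\geq1,\quad 1\leq e\leq d,\quad x_0,x_e\in A,\quad x_1,\dots,x_{e-1}\in A\cup\{0\},
\]
and put $C^A_d=0$ for $d\leq0$. This is not the depth filtration, since the inner zeros are counted and at least one leading zero is required. Note that if we allow $x_0$ or $x_e$ to vanish, the correlator lies in $C^A_{e-1}$. Put
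\[
\Phi_d^A=\sum_{p+q\leq d}C_p^A\wedge C_q^A .
\]
From now on $F$ is as in Theorem~\ref{ThmMain}, and $A=F^{\times N}$ for a power $N$ of $\ell$. Proposition~\ref{PropSpan} gives
\begin{equation}\label{EqExhaust}
\Lc_m(F)\subseteq C_{m-1}^A\qquad(m\geq2).
\end{equation}
This is what makes the leading part of the cobracket as simple as possible.

\begin{lemma}\label{LemLeading}
For a generator $\Cor(0^j,x_0,\dots,x_d)$ of $C_d^A$ we have, modulo $\Phi_{d-1}^A$,
\[
\db\Cor(0^j,x_0,\dots,x_d)=\sum_{\substack{0<i<d\\ x_i\neq0}}\ \sum_{\substack{j'+j''=j\\ j',j''\geq1}}\Cor(0^{j''},x_i,\dots,x_d)\wedge\Cor(0^{j'},x_0,\dots,x_i).
\]
\end{lemma}

\begin{proof}
Call the $d$ gaps between consecutive $x_i$ inner, and the other $j+1$ gaps outer. We go through the cuts in \eqref{EqCobracket} for which both factors have weight at least two.

A cut from a leading zero to an outer gap produces a factor consisting of zeros, which vanishes. A cut from a leading zero to the gap between $x_i$ and $x_{i+1}$ lies in $C_i^A\wedge C_{d-i-1}^A$.

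Next consider a cut from some $x_i$ that leaves all the leading zeros in one factor. If the other factor has weight $m$, it lies in $C_{m-1}^A$ by \eqref{EqExhaust}. The factor with the leading zeros lies in $C_{d-m}^A$. So this term also lies in $\Phi_{d-1}^A$.

The remaining cuts go from some $x_i$ to a gap between two leading zeros. They vanish for $i=0$ and $i=d$, they lie in $\Phi_{d-1}^A$ if $x_i=0$, and otherwise they give the terms in the statement.
\end{proof}

Thus $\gr^A=\bigoplus_dC_d^A/C_{d-1}^A$ is a Lie coalgebra, graded both by $d$ and by weight. For $j\geq1$ let $\langle w\rangle_j$ be the class of $-\Li_{j\,;\,w}$ in $\gr^A$. It has degree $|w|$ and weight $j+|w|$. The second correlator in \eqref{EqLi} lies in $C^A_{|w|-1}$, so these classes span $\gr^A$, and Lemma~\ref{LemLeading} becomes
\begin{equation}\label{EqDeconcat}
\db\langle w\rangle_j=\sum_{\substack{w=w'w''\\ w',w''\neq\varnothing}}\ \sum_{\substack{j'+j''=j\\ j',j''\geq1}}\langle w'\rangle_{j'}\wedge\langle w''\rangle_{j''}.
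\end{equation}
In the next proposition we separate weights by the Vandermonde argument of \cite{CGRR}.

\begin{proposition}\label{PropStep}
Let $n\geq2$, $A=F^{\times N}$ and $B=F^{\times N\ell^{n^2}}$. The natural morphism $\gr^B\to\gr^A$ induces the zero map on the weight $n$ part of $H^2$.
\end{proposition}

\begin{proof}
By \eqref{EqDeconcat}, the classes $\langle w\rangle_j$ with $j>n|w|$ span a bigraded coideal of $\gr^A$. Let $\mathcal Q$ be the quotient. It agrees with $\gr^A$ in weights at most $n$. The sum
\[
\pi(w)=\sum_{j\geq1}\langle w\rangle_j
\]
is finite in $\mathcal Q$. By \eqref{EqQSh} and \eqref{EqDeconcat} it defines a morphism of Lie coalgebras $\pi\colon\mathcal W_A\to\mathcal Q$, which preserves the degree $|w|$. Its image $\mathcal I$ is a graded quotient of $\mathcal W_A$, so $H^2(\mathcal I)=0$.

Let $w$ be a word with $r$ letters, labels in $B$, and $|w|\leq n$. Let $M=\ell^e$ with $0\leq e<n^2$. All $M$-th roots of the labels of $w$ lie in $A$, because $A$ contains the roots of unity of $\ell$-power order. Let $\widetilde w$ run over the $M^r$ words obtained by replacing each label by one of its $M$-th roots. The first correlator in \eqref{EqLi} has $j+|w|-r$ zero entries, so \eqref{EqDistr} gives
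\[
\langle w\rangle_j=M^{j+|w|-r}\sum_{\widetilde w}\langle\widetilde w\rangle_j .
\]
Consequently, in $\mathcal Q$,
\[
\sum_{j=1}^{n^2}\ell^{-ej}\langle w\rangle_j=M^{|w|-r}\sum_{\widetilde w}\pi(\widetilde w)\in\mathcal I\qquad(0\leq e<n^2).
\]
The Vandermonde matrix $(\ell^{-ej})$ is invertible, so every $\langle w\rangle_j$ lies in $\mathcal I$.

It follows that a cocycle of weight $n$ in $\bigwedge^2\gr^B$ maps to a cocycle in $\bigwedge^2\mathcal I$, and so to $\db\xi$ for some $\xi\in\mathcal Q$. The weight $n$ component of $\xi$ is the required element of $\gr^A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $\eta\in\bigwedge^2\Lc_{\geq2}(F)$ be a cocycle of weight $n$. Put $A_d=F^{\times\ell^{dn^2}}$. We show by descending induction on $d$, for $1\leq d\leq n$, that $\eta$ is cohomologous to an element of $\Phi_d^{A_d}$. For $d=n$ this follows from \eqref{EqExhaust}.

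Suppose that $\eta\in\Phi_d^{A_d}$ with $d\geq2$. Its class modulo $\Phi_{d-1}^{A_d}$ is a cocycle of degree $d$ and weight $n$ in $\bigwedge^2\gr^{A_d}$. By Proposition~\ref{PropStep} its image in $\bigwedge^2\gr^{A_{d-1}}$ is a coboundary. Hence $\eta-\db\xi\in\Phi_{d-1}^{A_{d-1}}$ for some $\xi\in\Lc_n(F)$, which completes the induction.

Since $\Phi_1^{A_1}=0$, we conclude that $H^2(\Lc_{\geq2}(F))=0$. So $\Lc_{\geq2}(F)$ is cofree.
\end{proof}

As Goncharov observed \cite{Gon95}, freeness reduces the Chevalley--Eilenberg complex of $\Lc(F)$, which is expected to compute motivic cohomology, to a much smaller complex.

\begin{corollary}
Let $F$ be as in Theorem~\ref{ThmMain} and $n\geq2$. The weight $n$ part of $\bigwedge^\bullet\Lc(F)$ is quasi-isomorphic to its subcomplex
\[
\Pc_n(F)\to\Pc_{n-1}(F)\otimes F^\times_\Q\to\dots\to\Pc_2(F)\otimes{\textstyle\bigwedge^{n-2}}F^\times_\Q\to{\textstyle\bigwedge^n}F^\times_\Q .
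\]
\end{corollary}

\begin{proof}
Filter both complexes by the number of factors of weight one. The graded pieces of $\bigwedge^\bullet\Lc(F)$ are $\bigwedge^\bullet\Lc_{\geq2}(F)\otimes\bigwedge^qF^\times_\Q$, with differential induced by $\db$. By Theorem~\ref{ThmMain} their cohomology is $\bigl(\Q\oplus\bigoplus_m\Pc_m(F)\bigr)\otimes\bigwedge^qF^\times_\Q$. In weight $n$ this is the corresponding graded piece of the subcomplex.
\end{proof}

Our last statement needs no hypothesis on the field other than roots of unity. It applies, for instance, to the function field of any complex variety.

\begin{corollary}\label{CorRegular}
Let $K$ be a field containing all roots of unity of $\ell$-power order, for some prime $\ell\neq\operatorname{char}K$. Every cocycle in $\bigwedge^2\Lc_{\geq2}(K)$ becomes a coboundary over the function field of a geometrically integral $K$-variety.
\end{corollary}

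\begin{proof}
The field $K$ has a regular extension $F$ that is PAC \cite[Chapter 13]{FJ}. By Theorem~\ref{ThmMain} the cocycle is a coboundary over $F$. Each relation in $\Lc(F)$ is derived using finitely many elements of $F$, so the same holds over a finitely generated subextension of $F/K$. Such a subextension is again regular.
\end{proof}

\end{document}
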